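\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{itheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\cantor}{{}^{\nat}2}
\newcommand{\ZF}{\textup{\textsf{ZF}}}
\newcommand{\ZFC}{\textup{\textsf{ZFC}}}
\newcommand{\DC}{\textup{\textsf{DC}}}
\newcommand{\res}{\mathbin{\upharpoonright}}
\newcommand{\conc}{{}^\frown}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}

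\title{Extending cofinitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Maximal cofinitary groups can be constructed without the Axiom of Choice. We show that, in contrast, the statement that every cofinitary group is contained in a maximal one is equivalent over $\ZF$ to the full Teichm\"uller--Tukey Lemma for sets of reals. In fact, for every hypergraph on the reals there is a cofinitary group whose maximal extensions correspond bijectively to the maximal discrete sets of the hypergraph. The group is Borel if the hypergraph is analytic. On the other hand, every countable cofinitary group is contained in a Borel maximal one. We also show that no maximal cofinitary group satisfies a law.
\end{abstract}

\maketitle

Call a subgroup of $S_\infty$, the symmetric group of $\nat$, \emph{cofinitary} if the identity is its only element with infinitely many fixed points. Equivalently, two of its elements which agree infinitely often must be equal. A cofinitary group contained in no larger one is a \emph{maximal cofinitary group}, or MCG.

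Cameron surveyed these groups in \cite{cameron}. Adeleke \cite{adeleke} and Truss \cite{truss} had proved that MCGs are uncountable, and for a long time every known example came from Zorn's Lemma or transfinite recursion. Gao and Zhang \cite{gao-zhang} and Kastermans \cite{kastermans-complexity} obtained definable examples in $\mathbf L$. It was conjectured that no MCG is Borel (see \cite{kastermans-thesis}), in analogy with Mathias' theorem that no infinite MAD family is analytic \cite{mathias}.

Horowitz and Shelah \cite{horowitz-shelah} refuted this by constructing a Borel MCG in $\ZF$. Schrittesser \cite{schrittesser} simplified their construction and obtained an arithmetical MCG, and Mejak and Schrittesser \cite{mejak-schrittesser} lowered the complexity to $\Sigma^0_2$. Schembecker \cite{schembecker} found arithmetical examples which are not free products.

\medskip

These results produce particular MCGs. Zorn's Lemma gives more, namely that \emph{every} cofinitary group is contained in an MCG. Can this use of choice be removed as well? Does every Borel cofinitary group lie in a Borel MCG? The closest result we know of is due to Fischer, Schrittesser and T\"ornquist \cite{fst}: In $\mathbf L$, every countable cofinitary group lies in a co-analytic MCG.

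We show that both questions have a negative answer, and we determine exactly how much choice is needed.

A \emph{hypergraph} on a set $V$ is a set of non-empty finite subsets of $V$, called \emph{edges}. A subset of $V$ is \emph{discrete} if it contains no edge. The families of discrete sets are precisely the non-empty families of finite character. So the assertion that every hypergraph on $V$ has a maximal discrete set is the Teichm\"uller--Tukey Lemma for subsets of $V$. Vitali sets, non-principal ultrafilters, MAD families, Hamel bases and transcendence bases are all maximal discrete sets for hypergraphs on the reals; see the survey \cite{survey}.

\begin{itheorem}[$\ZF$]\label{t.choice}
The following are equivalent.
\begin{enumerate}
\item Every cofinitary group is contained in a maximal cofinitary group.
\item Every hypergraph on $\cantor$ has a maximal discrete set.
\end{enumerate}
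\end{itheorem}

The reason is that each problem of the second kind can be translated faithfully into one of the first kind. Call a hypergraph on $\cantor$ \emph{analytic} if the set of finite sequences which enumerate an edge is analytic.

\begin{itheorem}[$\ZF$]\label{t.universal}
For every hypergraph on $\cantor$ there are a cofinitary group $G$ and a continuous map $v\mapsto p_v$ from $\cantor$ to $S_\infty$ such that
\[
X\mapsto\big\la G\cup\{p_v\mid v\in X\}\big\ra
\]
is a bijection from the maximal discrete sets onto the MCGs containing $G$. Its inverse is $K\mapsto\{v\mid p_v\in K\}$. If the hypergraph is analytic, $G$ can be taken to be Borel.
\end{itheorem}

For example, there is a Borel cofinitary group whose maximal extensions are parametrized by the non-principal ultrafilters on $\nat$. In Solovay's model \cite{solovay} this group is contained in no MCG at all.

Both theorems follow from a construction in which we prescribe \emph{all} cofinitary groups above $G$, whether maximal or not.

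\begin{itheorem}[$\ZF$]\label{t.main}
Let $H$ be a countable cofinitary group. Let $Q$ be a group and $q\colon\cantor\to Q$ a map whose range generates $Q$. Let $Y\subseteq\cantor$ be such that $T:=q[Y]$ does not contain the identity and is closed under conjugation and non-zero powers.

Then there are a group $M\le S_\infty$ and an epimorphism $\pi\colon M\to Q$, with kernel $G\supseteq H$, such that the cofinitary subgroups of $S_\infty$ containing $G$ are exactly the groups
\[
\pi^{-1}[R],\qquad\text{where $R\le Q$ and $R\cap T=\emptyset$.}
\]
If $Y$ and the set of relations satisfied by the generators $q(y)$ are Borel, then so are $M$ and $G$.
\end{itheorem}

For trivial $Q$, this says that every countable cofinitary group lies in a Borel MCG. If $H$ is trivial as well, we obtain a short proof of the main theorem of \cite{schrittesser} (see Corollary~\ref{c.countable}). We do not address the question from \cite{schrittesser} about closed MCGs.

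Theorem~\ref{t.main} provides cofinitary groups with very few extensions. In the last part of the paper we show that such groups cannot be algebraically small. For abelian groups, this follows from Kastermans' theorem that an MCG has finitely many orbits \cite{kastermans-isomorphism}.

\begin{itheorem}[$\ZFC$]\label{t.law}
If a cofinitary group $G$ satisfies a non-trivial law, it is contained in a cofinitary group of the form $G*\Int$. In particular, no MCG is solvable or of finite exponent.
\end{itheorem}

\subsection*{Some notation}
We write $\cantor$ for Cantor space, ${}^n2$ for the set of binary sequences of length $n$, $s\conc x$ for concatenation, and $\mathbb F(X)$ for the free group on $X$. Products of permutations are applied from right to left. ``Almost all'' means ``all but finitely many.'' We work in $\ZF$ unless we say otherwise. Borel and analytic sets are understood to be given by codes.

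\section{A recipe for cofinitary groups with prescribed extensions}\label{s.recipe}

Fix $H$, $Q$, $q$, $Y$ and $T$ as in Theorem~\ref{t.main}. The group $M$ will be a copy of the free product
\[
\Lambda:=H*\mathbb F(\cantor).
\]
We call the elements of $\cantor$ \emph{generators}. Those of the form $0\conc y$ will be sent to $q(y)$ by $\pi$, and we call $0\conc y$ \emph{marked} if $y\in Y$. The generators beginning with $1$ will lie in the kernel $G$. The construction has three steps.

\begin{enumerate}[label={[S\arabic*]}]
\item We let $\Lambda$ act cofinitarily on $\nat$. The action has many \emph{anchors}, around which it looks like the regular action.
\item We modify the generators at sparse sets of anchors. Each marked generator acquires infinitely many fixed points. This will bar the cosets in $T$ from every cofinitary extension of $G$.
\item We use the generators beginning with $1$ to bar each $f\in S_\infty\setminus M$. Either we can make one of them agree with $f$ infinitely often, or $f$ already agrees with some $m\in M$ at many anchors. In the second case we make generators $g\in G$ move such anchors to one another. Then $fgf^{-1}$ agrees infinitely often with $mgm^{-1}$, which lies in $G$ because $G$ is normal in $M$. In a cofinitary group, this forces $f=m$.
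\end{enumerate}

\subsection{Ground-work: An action with many anchors}

The \emph{letters} of $\Lambda$ are the non-identity elements of $H$ and the \emph{free letters} $x^{\pm1}$ for $x\in\cantor$. A word is \emph{reduced} if no two adjacent letters both belong to $H$ or are inverse to each other. We identify the elements of $\Lambda$ with reduced words. A non-empty word $w$ is \emph{cyclically reduced} if $ww$ is reduced. Every element of $\Lambda$ is conjugate to an element of $H$ or to a cyclically reduced word.

Write $H$ as an increasing union of finite symmetric sets $H_n$ containing the identity. Let $W_n$ be the finite set of reduced words of $H*\mathbb F({}^n2)$ which have length at most $n$ and whose letters from $H$ lie in $H_n$. Given a word $w$, let $w\res n$ be the word obtained by replacing each free letter $x^{\pm1}$ by $(x\res n)^{\pm1}$. For each $w\in\Lambda$ we have $w\res n\in W_n$ for almost all $n$.

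\begin{proposition}\label{p.ground}
There are a homomorphism $c\colon\Lambda\to S_\infty$, pairwise disjoint finite sets $A_n\subseteq\nat$, and numbers $u\cdot a$ for $n\in\nat$, $a\in A_n$ and $u\in W_n$, with the following properties. The map $c$ is the identity on $H$ and continuous on $\cantor$, and:
\begin{enumerate}[label=\textup{(\Alph*)}]
\item\label{g.ball} The numbers $u\cdot a$ are pairwise distinct. If $a\in A_n$ and $w\res n\in W_n$, then $c(w)(a)=(w\res n)\cdot a$.
\item\label{g.size} Put $B(a):=\{u\cdot a\mid u\in W_n\}$ for $a\in A_n$, and $I_n:=\bigcup_{a\in A_n}B(a)$. Then
\[
|A_n|\ge\sum_{i<n}|I_i|+(2n+2)(|W_n|+1).
\]
\item\label{g.cof} If $w\ne1$, then $c(w)$ has finitely many fixed points.
\end{enumerate}
\end{proposition}

\begin{proof}
At stage $n$ we build finite partial injections $e_s$ for $s\in{}^n2$. We start from $e_{s\res(n-1)}$, or from $\emptyset$ if $n=0$, and add one pair at a time. We keep a finite set of \emph{used} numbers, which includes the entries of all pairs added so far.

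To \emph{draw a fresh number} at stage $n$ means to take the least $z$ such that the numbers $h(z)$, $h\in H_n$, are distinct and unused, and then to declare all of them used. Such a $z$ exists because $H$ is cofinitary.

Stage $n$ has two parts. First declare $n$ used. For each $s\in{}^n2$, add a pair $(n,z)$ to $e_s$ if $n\notin\dom(e_s)$, and a pair $(z',n)$ if $n\notin\ran(e_s)$, drawing $z$ and $z'$ fresh.

Then repeat the following until \ref{g.size} holds. Draw a fresh number $a$, put it into $A_n$, and define $u\cdot a$ for $u\in W_n$ by induction on length, starting from $\emptyset\cdot a=a$.
\begin{itemize}
\item If $u=hu'$ with $h\in H_n$, let $u\cdot a=h(u'\cdot a)$. Here $u'$ is empty or begins with a free letter, so $u'\cdot a$ was drawn fresh.
\item If $u=s^{\varepsilon}u'$ with $\varepsilon=\pm1$, draw $u\cdot a$ fresh, and add a pair to $e_s$ so that $e_s^{\varepsilon}(u'\cdot a)=u\cdot a$.
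\end{itemize}
By freshness, all the numbers $u\cdot a$ are distinct. Since the words in $W_n$ are reduced, $e_s^\varepsilon(u'\cdot a)$ is undefined until we define it in the second clause. So each $e_s$ remains a partial injection.

Let $c(x)=\bigcup_n e_{x\res n}$. This is a permutation, and $c(x)(n)$ depends only on $x\res n$. Extend $c$ to a homomorphism on $\Lambda$ which is the identity on $H$. Then \ref{g.ball} and \ref{g.size} hold.

For \ref{g.cof} we may assume that $w$ is cyclically reduced. Choose $n_0$ so that the letters of $w$ from $H$ lie in $H_{n_0}$, and distinct generators occurring in $w$ have distinct restrictions to $n_0$. Following a fixed point of $c(w)$ through the letters of $w$, we obtain a closed walk in which each free letter uses one of the pairs. It suffices to show that all these pairs were added before stage $n_0$.

Otherwise, the most recent of them was added to some $e_s$ at a stage $n\ge n_0$. Let $z$ be its fresh entry. Reversing the walk if necessary, assume that a step using this pair arrives at $z$. The next step by a free letter departs from $z$, or from $h(z)$ for some non-identity $h\in H_n$. The second case is impossible, because $h(z)$ differs from $z$ and was unused when $z$ was drawn. So the next step departs from $z$, and it must traverse the same pair backwards. This pair belongs to $c(x)$ only if $x$ extends $s$, and just one generator occurring in $w$ extends $s$. Hence two cyclically adjacent letters of $w$ cancel, a contradiction.
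\end{proof}

The elements of $A:=\bigcup_nA_n$ are the \emph{anchors}. By \ref{g.ball}, for each $w\in\Lambda\setminus\{1\}$,
\begin{equation}\label{e.local}
c(w)(a)\in B(a)\setminus A\quad\text{for almost all $a\in A$.}
\end{equation}

\subsection{Surgery}\label{s.surgery}

A \emph{plan} assigns to each generator $x$ a set $D_x\subseteq A$, possibly empty, and a map $t_x\colon D_x\to\nat$. We intend to modify $c(x)$ so that it sends each $a\in D_x$ to $t_x(a)$. To this end, let
\[
d_x(a):=c(x)^{-1}\big(t_x(a)\big).
\]
Given a set $F$ of generators, an \emph{$F$-cycle} is a sequence of anchors $(a_j)_{j\in\Int/r\Int}$, with $r\geq 1$, such that for each $j$ there is $x\in F$ with $a_j\in D_x$ and $t_x(a_j)\in B(a_{j+1})$. We require the following of a plan.

\begin{enumerate}[label=(\Roman*)]
\item\label{p.sparse} For each $x$, the sets $\{a,d_x(a)\}$ with $a\in D_x$ are pairwise disjoint, and each $I_n$ meets at most one of them.
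\item\label{p.ad} If $x\ne x'$, then $D_x\cap D_{x'}$ is finite.
\item\label{p.cycle} If $F$ is finite, only finitely many anchors lie on a non-constant $F$-cycle.
\item\label{p.new} If $x$ is marked, then $D_x$ is infinite and $t_x(a)=a$ for all $a\in D_x$. If $x$ is unmarked and $w\in\Lambda$, then $t_x(a)\ne c(w)(a)$ for almost all $a\in D_x$.
\end{enumerate}

Suppose a plan is given. Let $\tau_x$ exchange $a$ with $d_x(a)$ for each $a\in D_x$ and fix all other numbers. Then $c(x)\tau_x$ extends $t_x$. For each $x$, let $g_x$ be a permutation which differs from $c(x)\tau_x$ in only finitely many places. Let
\[
\dot c\colon\Lambda\to S_\infty
\]
be the homomorphism which is the identity on $H$ and sends $x$ to $g_x$.

Finite changes to the $g_x$ alter each $\dot c(w)$ in only finitely many places. So in the next two proofs we may assume that $g_x=c(x)\tau_x$.

\begin{lemma}\label{l.most}
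Let $w\in\Lambda$ have length $l$. For almost all $n$, we have $\dot c(w)(a)=(w\res n)\cdot a$ for all but at most $2l$ anchors $a\in A_n$. In particular, $\dot c$ is injective.
\end{lemma}

\begin{proof}
Suppose $w\res n\in W_n$. By \ref{p.sparse}, at most $2l$ points of $I_n$ are moved by some $\tau_x$ with $x$ occurring in $w$. Let $a\in A_n$ be such that $B(a)$ contains none of these points. Under the action $c$, the walk of $a$ through the letters of $w$ stays in $B(a)$. So it is also the walk of $a$ under $\dot c$. Injectivity follows from \ref{g.ball}, since $|A_n|$ tends to infinity.
\end{proof}

\begin{proposition}\label{p.fixed}
Let $w\in\Lambda\setminus\{1\}$. Then $\dot c(w)$ has infinitely many fixed points if and only if $w$ is conjugate to a non-zero power of a marked generator.
\end{proposition}

\begin{proof}
If $x$ is marked, then $g_x$ fixes the points of $D_x$. This gives one direction.

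Suppose now that $\dot c(w)$ has infinitely many fixed points. Since $H$ is cofinitary, we may assume that $w$ is cyclically reduced. Let $F$ be the set of generators occurring in $w$. Let $U$ be the set of subwords of $ww$ and of $w^{-1}w^{-1}$, including the empty word. Call an anchor $a$ \emph{typical} if for all $x,x'\in F$ and $u\in U$:
\begin{enumerate}[label=(\roman*)]
\item\label{y.1} $c(u)(a)\notin A$, unless $u$ is empty;
\item\label{y.2} $c(xu^{-1})(a)$ lies in $B(a)$, and it differs from $a$ unless $u=x$;
\item\label{y.3} $a\notin D_x\cap D_{x'}$, unless $x=x'$;
\item\label{y.4} $a$ lies on no non-constant $F$-cycle;
\item\label{y.5} if $x$ is unmarked and $a\in D_x$, then $t_x(a)\ne c(xu^{-1})(a)$.
\end{enumerate}
By \eqref{e.local} and \ref{p.ad}--\ref{p.new}, almost all anchors are typical.

Expand $\dot c(w)$ into factors, replacing each letter $x$ by $c(x)\tau_x$ and each letter $x^{-1}$ by $\tau_xc(x)^{-1}$. Following a fixed point through these factors gives a closed walk. Each position of this walk is an injective function of the fixed point. So we can choose a fixed point of $\dot c(w)$ which is not fixed by $c(w)$, and whose walk meets no anchors except typical ones.

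Call a step of this walk a \emph{jump} if it is made by a factor $\tau_x$ which actually moves the current point. The jump is \emph{outgoing} if it leads from some $a\in D_x$ to $d_x(a)$, and \emph{incoming} if it leads from $d_x(a)$ to $a$. There is at least one jump. Between one jump and the cyclically next one, the point is moved by $c(u)$ for some $u\in U$. This $u$ is empty only if the two jumps come from a letter $x^{-1}$ and a letter $x'$ applied directly after it. In that case $x\ne x'$, because $w$ is cyclically reduced.

An incoming jump cannot be followed by an outgoing one. If the word $u$ between them is non-empty, this would contradict \ref{y.1}, and if it is empty, this would contradict \ref{y.3}. As the walk is closed, the jumps are therefore all outgoing or all incoming. Replacing $w$ by $w^{-1}$ and reversing the walk if necessary, we may assume they are all outgoing.

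Index the jumps in cyclic order by $j\in\Int/r\Int$. Say the $j$th jump is made by $\tau_{x_j}$, starts at $a_j\in D_{x_j}$, and is followed by the word $u_j$. Then $c(u_j)\big(d_{x_j}(a_j)\big)=a_{j+1}$, that is,
\begin{equation}\label{e.cycle}
t_{x_j}(a_j)=c(x_ju_j^{-1})(a_{j+1}).
\end{equation}
By \ref{y.2}, the $a_j$ form an $F$-cycle. By \ref{y.4} they all equal one anchor $a$, and by \ref{y.3} the $x_j$ all equal one generator $x$. By \eqref{e.cycle} and \ref{y.5}, $x$ is marked. Thus $t_x(a)=a$, and \ref{y.2} yields $u_j=x$ for every $j$. The product of the $u_j$ is a cyclic permutation of $w$, so $w=x^r$.
\end{proof}

\subsection{Choosing the plan}\label{s.plan}

Fix a computable injection $\#$ from the set of finite binary sequences into $\nat\setminus\{0\}$. For $x\in\cantor$, let
\[
L(x):=\{\#(x\res i)\mid i\in\nat\}.
\]
These sets are infinite and pairwise almost disjoint. For $f\in S_\infty$, let $\chi(f)\in\cantor$ be the characteristic function of the graph of $f$, under a computable identification of $\nat^2$ with $\nat$. We reserve for $f$ the generators
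\[
x_{f,k}:=1^{k+1}\conc0\conc\chi(f)\qquad(k\in\nat),
\]
and we put $L_f:=L(x_{f,0})$.

If $x$ is marked, let $D_x=\{\min A_n\mid n\in L(x)\}$ and let $t_x$ be the identity on $D_x$.

Now fix $f\in S_\infty$ and $n\in L_f$. Discard those $a\in A_n$ for which $f(a)\in\bigcup_{i<n}I_i$. Give each remaining $a\in A_n$ the color $u\in W_n$ if $f(a)=u\cdot a$, and the color $*$ if $f(a)\notin B(a)$. By \ref{g.size}, some color occurs at least $2n+2$ times. Let $u_n$ be the first such color in a fixed ordering, and let
\[
a_{n,0},\ b_{n,0},\ \dots,\ a_{n,n},\ b_{n,n}
\]
be the first $2n+2$ anchors of that color. We suppress the dependence on $f$.

For $n,n'\in L_f$, write $n\prec n'$ if $n<n'$, both $u_n$ and $u_{n'}$ are words, and $u_n=u_{n'}\res n$. This is a strict partial order. Say that $f$ is \emph{caught} if only finitely many elements of $L_f$ are $\prec$-maximal.

\begin{description}
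\item[Case 1] \emph{$f$ is not caught.} Let $x=x_{f,0}$. We let $t_x=f\res D_x$, where $D_x$ is defined as follows. Go through the $\prec$-maximal $n$ in increasing order, and put $a_{n,0}$ into $D_x$ whenever doing so preserves \ref{p.sparse}. Both $a_{n,0}$ and $c(x)^{-1}(f(a_{n,0}))$ tend to infinity with $n$, so $D_x$ is infinite.

\item[Case 2] \emph{$f$ is caught.} Start from the least element of $L_f$ which is larger than all the $\prec$-maximal ones, and pass repeatedly to the least $\prec$-successor. This gives an infinite chain $C_f\subseteq L_f$. There is a unique $w_f\in\Lambda$ with $u_n=w_f\res n$ for all $n\in C_f$. For each $k$ and $x=x_{f,k}$, let
\[
D_x=\{a_{n,k}\mid n\in C_f,\ n\ge k\},\qquad t_x(a_{n,k})=b_{n,k}.
\]
\end{description}

For all other generators $x$, let $D_x=\emptyset$.

\begin{lemma}
These sets and maps satisfy \ref{p.sparse}--\ref{p.new}.
\end{lemma}

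\begin{proof}
Each $D_x$ meets each $A_n$ at most once and does not meet $A_0$. For marked generators and in Case~2, if $a\in D_x\cap A_n$ then $t_x(a)\in A_n$, and hence $d_x(a)\in I_n$. This gives \ref{p.sparse} for these generators. In Case~1, \ref{p.sparse} holds by construction.

Requirement \ref{p.ad} holds because the sets $L(x)$ are almost disjoint, and because for fixed $f$ the sets $D_{x_{f,k}}$ are pairwise disjoint.

For \ref{p.cycle}, note that $t_x(a)\notin\bigcup_{i<n}I_i$ whenever $a\in D_x\cap A_n$. So every $F$-cycle lies within a single $A_n$. Let $n$ be large, and consider the generators $x\in F$ with $D_x\cap A_n\neq\emptyset$. By almost disjointness, either there is at most one of them, or they are all reserved for the same caught $f$. In the first case, every $F$-cycle in $A_n$ is constant. In the second, each $a_{n,k}$ on a cycle would be followed by $b_{n,k}$, which lies in no $D_x$ with $x\in F$. So there is no $F$-cycle in $A_n$.

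Requirement \ref{p.new} is clear for marked generators. In Case~2 it follows from \eqref{e.local}, because $b_{n,k}\notin B(a_{n,k})$. In Case~1, suppose $a_{n,0}\in D_x$, $w\res n\in W_n$ and $f(a_{n,0})=c(w)(a_{n,0})$. Then $u_n=w\res n$. If this happened for $n$ and for some $n'>n$, we would have $n\prec n'$, although $n$ is maximal.
\end{proof}

It remains to specify the finite changes. Fix a computable list $(i_k,j_k)_{k\in\nat}$ of the ordered pairs of distinct natural numbers, in which each pair occurs infinitely often. For $x=x_{f,k}$, let $g_x=\sigma c(x)\tau_x$, where $\sigma$ is the first finitary permutation for which
\begin{equation}\label{e.dense}
g_x(i_k)=i_k\quad\text{and}\quad g_x(j_k)\ne j_k.
\end{equation}
For all other $x$, let $g_x=c(x)\tau_x$. This determines $\dot c$, and we put
\[
M:=\dot c[\Lambda].
\]
Since $\dot c$ is injective, there is a unique homomorphism $\pi\colon M\to Q$ which sends each $g_{0\conc y}$ to $q(y)$, and which sends $H$ and each $g_{1\conc y}$ to the identity. It is surjective. Let $G$ be its kernel.

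\subsection{Rigidity}

We now show that no cofinitary extension of $G$ leaves $M$.

\begin{proposition}\label{p.rigid}
If $f\in S_\infty$ and $K:=\la G\cup\{f\}\ra$ is cofinitary, then $f\in M$.
\end{proposition}

\begin{proof}
If $f$ is not caught, it agrees with $g_{x_{f,0}}\in G$ infinitely often. As $K$ is cofinitary, the two are equal.

So suppose $f$ is caught. Let $m=\dot c(w_f)$, and let $l$ be the length of $w_f$. Towards a contradiction, assume $h:=m^{-1}f$ is not the identity, say $h(i)=j\ne i$. Fix $2l+1$ numbers $k$ with $(i_k,j_k)=(i,j)$.

Let $n\in C_f$ be large. The permutation $f$ sends each $a\in\{a_{n,0},b_{n,0},\dots,a_{n,n},b_{n,n}\}$ to $(w_f\res n)\cdot a$. By Lemma~\ref{l.most}, so does $m$, with at most $2l$ exceptions. Hence one of our $2l+1$ numbers $k$ satisfies
\begin{equation}\label{e.agree}
f(a_{n,k})=m(a_{n,k})\quad\text{and}\quad f(b_{n,k})=m(b_{n,k}).
\end{equation}
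Fix one such $k$ for which \eqref{e.agree} holds for infinitely many $n\in C_f$, and let $g=g_{x_{f,k}}$.

For almost all $n\in C_f$ we have $g(a_{n,k})=b_{n,k}$. So for infinitely many $n$, both $fgf^{-1}$ and $mgm^{-1}$ send $f(a_{n,k})$ to $f(b_{n,k})$. The first of these permutations belongs to $K$ because $g\in G$. The second belongs to $K$ because $G$ is normal in $M$. Since $K$ is cofinitary, they are equal, which means that $h$ commutes with $g$. But by \eqref{e.dense},
\[
hg(i)=h(i)=j\ne g(j)=gh(i).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}, apart from its last sentence]
By Proposition~\ref{p.rigid}, every cofinitary group containing $G$ is a subgroup of $M$. It therefore has the form $\pi^{-1}[R]$ with $R\le Q$.

If $R$ contains $q(y)$ for some $y\in Y$, then $\pi^{-1}[R]$ contains $g_{0\conc y}$. This permutation has infinitely many fixed points and is not the identity, so $\pi^{-1}[R]$ is not cofinitary.

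Conversely, by Proposition~\ref{p.fixed} and the closure properties of $T$,
\begin{equation}\label{e.T}
\text{if $m\in M\setminus\{1\}$ has infinitely many fixed points, then $\pi(m)\in T$.}
\end{equation}
So $\pi^{-1}[R]$ is cofinitary whenever $R\cap T=\emptyset$.
\end{proof}

\section{Definable groups, undefinable extensions}

We first prove the last sentence of Theorem~\ref{t.main}. By the \emph{set of relations} we mean the set of words in $\mathbb F(\cantor)$ which become the identity of $Q$ when each $y$ is replaced by $q(y)$.

\begin{lemma}\label{l.borel}
If $Y$ and the set of relations are Borel, then so are $M$ and $G$. If these two sets are arithmetical and $H$ is trivial, then $M$ and $G$ are arithmetical.
\end{lemma}

\begin{proof}
The objects of Proposition~\ref{p.ground} are arithmetical in an enumeration of $H$. Apart from asking whether $x$ is marked, the definition of $g_x$ in Section~\ref{s.plan} uses only number quantifiers and recursions along $\nat$. So $\dot c$ is a Borel map on the space of words, and under the second set of hypotheses it is arithmetical.

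Given $m\in S_\infty$, let $v_n(m)$ be the word $u\in W_n$ such that $m(a)=u\cdot a$ for more than half of the anchors $a\in A_n$, if there is such a word. Call $m$ \emph{readable} if for almost all $n$, the words $v_n(m)$ and $v_{n+1}(m)$ exist and $v_{n+1}(m)\res n=v_n(m)$. In this case, there is a unique $w^m\in\Lambda$ with $w^m\res n=v_n(m)$ for almost all $n$. Both readability and the map $m\mapsto w^m$ are arithmetical in the enumeration of $H$.

By Lemma~\ref{l.most}, each $m=\dot c(w)$ is readable, with $w^m=w$. Therefore
\[
m\in M\iff m\text{ is readable and }m=\dot c(w^m).
\]
To decide whether such an $m$ lies in $G$, delete from $w^m$ the letters from $H$ and the generators beginning with $1$, replace each $0\conc y$ by $y$, and ask whether the result is a relation.
\end{proof}

\begin{corollary}\label{c.countable}
Every countable cofinitary group $H$ is contained in a Borel MCG isomorphic to $H*\mathbb F(\cantor)$. For trivial $H$, this MCG is arithmetical.
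\end{corollary}

\begin{proof}
Take $Q$ trivial and $Y=\emptyset$.
\end{proof}

To pass from groups to hypergraphs, we use a free abelian group.

\begin{proof}[Proof of Theorem~\ref{t.universal}]
Let $Q$ be the group of finitely supported functions from $\cantor$ to $\Int$, with its usual basis $(\delta_v)_{v\in\cantor}$. For $X\subseteq\cantor$, let $Q_X$ be the subgroup of functions with support in $X$. Put
\[
T:=\{r\in Q\mid\supp(r)\text{ is not discrete}\}.
\]
This set does not contain $0$ and is closed under non-zero multiples.

Let $q(0\conc v)=\delta_v$. If $T=\emptyset$, let $q(1\conc y)=0$ for all $y$, and let $Y=\emptyset$. Otherwise, let $y\mapsto q(1\conc y)$ map $\cantor$ onto $T$, and let $Y$ be the set of sequences beginning with $1$. Such a surjection exists in $\ZF$, because $Q$ injects into $\cantor$. Apply Theorem~\ref{t.main} with trivial $H$, and put $p_v:=g_{0\conc0\conc v}$. No surgery is performed on these generators, so $v\mapsto p_v$ is continuous. Moreover, $\pi(p_v)=\delta_v$.

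Given $R\le Q$, let $X_R$ be the union of the supports of its elements. For $r,r'\in R$ and large $k$ we have $\supp(r+kr')=\supp(r)\cup\supp(r')$. So every finite subset of $X_R$ is contained in the support of a single element of $R$. It follows that
\[
R\cap T=\emptyset\iff X_R\text{ is discrete.}
\]
Since $R\le Q_{X_R}$, the subgroups which are maximal among those disjoint from $T$ are exactly the groups $Q_X$ with $X$ maximal discrete. By Theorem~\ref{t.main}, the MCGs containing $G$ are therefore exactly the groups
\[
\pi^{-1}[Q_X]=\big\la G\cup\{p_v\mid v\in X\}\big\ra
\]
with $X$ maximal discrete. Such a group contains $p_v$ if and only if $v\in X$.

Finally, suppose the hypergraph is analytic. Coding elements of $Q$ by finite lists in lexicographic order makes $Q$ a standard Borel space with Borel group operations, and $T$ is analytic in this space. So $q$ can be chosen Borel. Then the set of relations is Borel, and so is $G$.
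\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.choice}]
That (1) implies (2) is immediate from Theorem~\ref{t.universal}.

For the converse, let $G$ be cofinitary, and identify $S_\infty$ with $\cantor$ by a bijection. Let the edges be the finite sets $E$ for which $\la G\cup E\ra$ is not cofinitary. Then $X$ is discrete exactly when $\la G\cup X\ra$ is cofinitary. A maximal discrete set is thus an MCG containing $G$.
\end{proof}

\begin{corollary}[$\ZF+\DC$]\label{c.examples}
For each of the following classes, there is a Borel cofinitary group whose maximal extensions correspond to the members of the class, as in Theorem~\ref{t.universal}:
\begin{enumerate}[label=\textup{(\alph*)}]
\item the transversals for eventual equality on $\cantor$;
\item the non-principal ultrafilters on $\nat$;
\item the MAD families extending a fixed infinite partition of $\nat$ into infinite sets;
\item the Hamel bases of $\mathbb R$ over $\mathbb Q$.
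\end{enumerate}
The first of these groups is contained in no analytic or co-analytic MCG. If all sets of reals have the Baire property, or all are Lebesgue measurable, it is contained in no MCG at all.
\end{corollary}

\begin{proof}
Identify $\cantor$ with $\mathcal P(\nat)$ or $\mathbb R$ in a Borel way where necessary. For (a), the edges are the pairs of distinct, eventually equal sequences. For (b), they are the finite families with finite intersection. For (d), they are the linearly dependent finite sets. For (c), they are the pairs with infinite intersection, together with the singletons $\{v\}$ where $v$ is finite, or is not a piece of the partition but has infinite intersection with one.

If $K$ is an MCG containing the first group, then $\{v\mid p_v\in K\}$ is a transversal and a continuous preimage of $K$. A transversal is neither measurable nor has the Baire property.
\end{proof}

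Some results in \cite{millhouse-schembecker,schembecker} assume that an MCG is also maximal as an eventually different family of permutations. This is not automatic, even for Borel groups.

\begin{corollary}
There are a Borel MCG $G$ and a permutation which agrees with each element of $G$ only finitely often.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{t.main} with $Q=\Int$, with $T=2\Int\setminus\{0\}$, and with Borel $q$ and $Y$. Every non-trivial subgroup of $Q$ meets $T$, so $G$ is maximal. Choose $m\in M$ with $\pi(m)$ odd. By \eqref{e.T}, $g^{-1}m$ has finitely many fixed points for every $g\in G$.
\end{proof}

\begin{remark}
Let us say which parts of the construction come from earlier work. Drawing fresh points is the standard way of enlarging a cofinitary group, going back to \cite{adeleke,truss}. The strategy of building a free action, grafting each $f$ onto a generator which codes it, and exempting those $f$ which are already caught is due to Horowitz and Shelah \cite{horowitz-shelah}. From \cite{schrittesser} we have taken the terminology, the use of a partial order to make being caught arithmetical, and the idea of reading a word off its permutation in Lemma~\ref{l.borel}.

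The main new point is the treatment of caught permutations. In \cite{horowitz-shelah,schrittesser}, nothing is grafted for them, since the word which catches $f$ belongs to the group being built. Here it usually does not, and we use Case~2 and the normality of $G$ instead. The marked generators are also new. Finally, having many anchors at each level lets the count in Lemma~\ref{l.most} replace the ``semaphore'' of \cite{schrittesser}.
\end{remark}

\section{Groups which satisfy a law}

In this section we work in $\ZFC$. For $G\le S_\infty$ and finite $F\subseteq\nat$, write $G_F$ for the pointwise stabilizer of $F$. Theorem~\ref{t.law} is immediate from the next two lemmas.

\begin{lemma}
Suppose $G$ is cofinitary and is not contained in a cofinitary group of the form $G*\Int$. Then there is a non-principal ultrafilter on $\nat$ which contains an orbit of $G_F$ for every finite $F$.
\end{lemma}

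\begin{proof}
Fix a non-principal ultrafilter $\mathcal U$. Call a coset $P=gG_F$ \emph{small} if none of the sets $P(b):=\{h(b)\mid h\in P\}$, for $b\in\nat$, belongs to $\mathcal U$. If some $g\in G$ lies in no small coset, then $\{g^{-1}[Z]\mid Z\in\mathcal U\}$ is as required.

Suppose instead that the small cosets cover $G$. There are only countably many, say $P_0,P_1,\dots$. We build a permutation $f$ one pair at a time. At step $k$, let $b$ be the least number missing from the domain if $k$ is even, or from the range if $k$ is odd. Let $E_k$ consist of $b$ and the entries of all earlier pairs. Choose
\[
z_k\notin E_k\cup\bigcup\{P_n(e)\mid n\le k,\ e\in E_k\}.
\]
This is possible because the set on the right is not in $\mathcal U$. Add the pair $(b,z_k)$ if $k$ is even, and $(z_k,b)$ if $k$ is odd.

Let $g\in G\setminus\{1\}$. Since $g^{-1}$ lies in some $P_n$ and $g$ has finitely many fixed points, $g(z_k)\notin E_k\cup\{z_k\}$ for almost all $k$. Now let $w\in G*\Int$ be cyclically reduced, and choose $k_0$ so that this holds for all $k\ge k_0$ whenever $g$ or $g^{-1}$ is a letter of $w$. As in the proof of Proposition~\ref{p.ground}\ref{g.cof}, the most recent pair used by the walk of a fixed point of $w(f)$ was added before step $k_0$. So $w(f)$ has finitely many fixed points. Hence $\la G\cup\{f\}\ra$ is cofinitary and of the form $G*\Int$, contrary to our assumption.
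\end{proof}

The next proof adapts an argument of Ab\'ert \cite{abert}.

\begin{lemma}
Suppose a non-principal ultrafilter contains an orbit $O_F$ of $G_F$ for every finite $F$. Then $G$ satisfies no non-trivial law.
\end{lemma}

\begin{proof}
We have $O_F\cap F=\emptyset$, and $O_{F'}\subseteq O_F$ whenever $F\subseteq F'$. Say that $b$ is \emph{loose over $F$} if $h(b)\in O_{h[F]}$ for some $h\in G$. This relation is $G$-invariant, it implies $b\notin F$, and it passes to subsets of $F$. Moreover,
\begin{equation}\label{e.loose}
\text{if $b$ is loose over $F\subseteq F'$, then some point of $G_F(b)$ is loose over $F'$.}
\end{equation}
Indeed, with $h$ as above, any point of $h^{-1}[O_{h[F']}]$ will do.

Let $w=\ell_n\cdots\ell_1$ be a non-empty reduced word in some variables and their inverses. By induction on $i\le n$ we find points $b_0,\dots,b_i$, and values in $G$ for the variables, such that $\ell_j$ sends $b_{j-1}$ to $b_j$ for $1\le j\le i$, and each $b_j$ is loose over $\{b_0,\dots,b_{j-1}\}$. Start with $b_0\in O_\emptyset$ and arbitrary values.

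Suppose we have reached $i<n$, and let $g$ be the current value of $\ell_{i+1}$. Let
\[
F=\{b_{j-1}\mid 1\le j\le i,\ \ell_j=\ell_{i+1}\}\cup\{b_j\mid 1\le j\le i,\ \ell_j=\ell_{i+1}^{-1}\}.
\]
The walk built so far depends on $g$ only through $g\res F$, and $g[F]\subseteq\{b_0,\dots,b_i\}$. Since $w$ is reduced, $F\subseteq\{b_0,\dots,b_{i-1}\}$. So $g(b_i)$ is loose over $g[F]$. By \eqref{e.loose}, there is $h\in G_{g[F]}$ such that $b_{i+1}:=hg(b_i)$ is loose over $\{b_0,\dots,b_i\}$. Change the value of $\ell_{i+1}$ to $hg$.

In the end, $w$ sends $b_0$ to $b_n\ne b_0$. So $w$ is not a law of $G$.
\end{proof}

\section{Open questions}

A well-ordering of the reals yields both statements of Theorem~\ref{t.choice}. Schilhan \cite{schilhan} showed that it is consistent with $\ZF$ that every projective hypergraph has a maximal discrete set while the reals cannot be well-ordered. So by the proof of Theorem~\ref{t.choice}, extending all \emph{projective} cofinitary groups does not require a well-ordering.

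\begin{question}
If every cofinitary group is contained in an MCG, can the reals be well-ordered?
\end{question}

Corollaries~\ref{c.countable} and~\ref{c.examples} also leave room between the countable and the Borel groups.

\begin{question}
Is every $K_\sigma$ cofinitary group contained in a Borel MCG? What is the least complexity of a cofinitary group which is contained in none?
\end{question}

\end{document}
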